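\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[mathscr]{euscript}
\usepackage[hidelinks]{hyperref}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{plain}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{corollary}[definition]{Corollary}

\newcommand{\C}{\mathscr{C}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\Top}{\mathsf{Top}}
\newcommand{\Cpt}{\mathsf{Cpt}}
\newcommand{\Plt}{\mathsf{Plt}}
\newcommand{\Cyl}{\mathrm{Cyl}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\from}{\colon}
\DeclareMathOperator{\cell}{cell}
\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator{\rlp}{rlp}
\DeclareMathOperator{\diam}{diam}
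\DeclareMathOperator{\dist}{dist}

\title{The Quillen model structure from the pasting lemma}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that Quillen's model structure exists on every topological category that contains the compact subsets of Euclidean spaces as a full subcategory and satisfies the pasting lemma, and that it is always Quillen equivalent to the one on topological spaces.
Our general theorem needs none of the exponentiability, smallness, or product axioms of Ebel and Kapulkin. It covers all of their examples, as well as pretopological, uniform, and convergence spaces.
\end{abstract}

\section*{Introduction}

Quillen's model structure on the category $\Top$ of topological spaces \cite[\S II.3]{Qui} is defined by lifting properties against maps of cubes, so one can ask for it in any category containing the cubes.
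It has been constructed on coreflective subcategories of $\Top$ \cite{FR,Har}, on pseudotopological spaces \cite{Rie}, and on quasitopological spaces and condensed sets \cite{Yam1,Yam2}.
Ebel and Kapulkin \cite{EK} proved that it exists on every \emph{Q-structure}, and thereby obtained it on sober spaces and locales.

In a Q-structure the cubes must be exponentiable, they must be small, and several colimits must be stable under products.
Exponentiability is a real restriction: as pointed out in \cite[\S5]{EK}, it excludes pretopological spaces (\v{C}ech closure spaces) and uniform spaces.
General convergence spaces are excluded for a different reason, namely that two intervals glued end to end do not form an interval there \cite[\S3]{Rie}.
For related work on these categories, see \cite{Bub}, which compares pretopological and topological cell complexes, and \cite{KO}, which develops a finer homotopy theory of uniform spaces.

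We show that for categories of point-set nature, none of these axioms is needed.
What takes their place is the pasting lemma: a function on a compact subset of Euclidean space is a morphism if it is one on each member of a finite closed cover.
We introduce \emph{P-structures} (Definition~\ref{def:P}), which require only two instances of this lemma.
Our main result (Theorem~\ref{thm:main}) says that \emph{every P-structure carries the Quillen model structure, that its weak equivalences are detected by homotopy groups, and that it is Quillen equivalent to $\Top$}.
In \cite{EK}, the second conclusion requires two further axioms, and the third is checked separately in each example.
The main step is to deform a map out of a cell when the obvious deformation is not known to be a morphism.
We show that it is always a morphism on Cantor sets (Lemma~\ref{lem:cantor}), and then reparametrize it by the Cantor function.

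The theorem applies to every topological category that contains the compact subsets of Euclidean spaces as a full subcategory and satisfies the pasting lemma.
It gives model structures on pretopological, limit, convergence, uniform, and proximity spaces, and on every epireflective subcategory of $\Top$ containing the interval. It also recovers all the examples of \cite{EK}.
Some hypothesis is needed in exchange for the discarded axioms.
Compact Hausdorff spaces satisfy all the axioms of \cite{EK} other than exponentiability and smallness, yet have no Quillen model structure (Proposition~\ref{prop:chaus}).
Even for topological categories, pasting over open covers is not enough (Proposition~\ref{prop:open}).

Section~\ref{sec:criterion} contains the formal part of the argument, which is a variant of a criterion of Isaev \cite{Isa}.
An abstract Q-structure need not be a P-structure, so we also use the criterion there to prove the existence theorem of \cite{EK} from fewer axioms.
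In Section~\ref{sec:P} we define P-structures and construct the factorizations, and in Section~\ref{sec:model} we prove the main theorem.
Sections~\ref{sec:top} and~\ref{sec:loc} give examples, and Section~\ref{sec:non} gives the two counterexamples.

\section{A criterion for the Quillen model structure}\label{sec:criterion}

This section reduces the construction of the model structure to three conditions (Proposition~\ref{prop:criterion}).

All categories are locally small, and factorizations in a model category are not required to be functorial.
We write $I=[0,1]$, and $\Box$ for the full subcategory of $\Top$ on the cubes $I^n$ and their boundaries.
Fix a bicomplete category $\C$ and a functor $\iota\from\Box\to\C$, which we usually omit from the notation. Put
\[
\cI=\{i_n\from\partial I^n\to I^n\}_{n\ge0},\qquad \cJ=\{j_n\from I^n\times\{0\}\to I^{n+1}\}_{n\ge0}.
\]
For a set of maps $\cK$, we write $\cell(\cK)$ for the transfinite composites of pushouts of maps in $\cK$, $\cof(\cK)$ for their retracts, and $\rlp(\cK)$ for the maps with the right lifting property against $\cK$.

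\begin{definition}
The maps in $\cof(\cI)$, $\cof(\cJ)$, $\rlp(\cJ)$, and $\rlp(\cI)$ are called \emph{cofibrations}, \emph{trivial cofibrations}, \emph{fibrations}, and \emph{trivial fibrations}, respectively.
The \emph{Quillen model structure} on $\C$, if it exists, is the unique model structure with these fibrations and trivial fibrations.
\end{definition}

\begin{lemma}\label{lem:basic}
Every object is fibrant, every trivial cofibration has a retraction, and every trivial fibration is a fibration.
\end{lemma}
\begin{proof}
The first claim holds since $j_n$ has a retraction, and it implies the second.
The embedding $a(x,t)=(\frac{1+x_1}3,\dots,\frac{1+x_n}3,\frac t2)$ of $I^{n+1}$ in itself meets the boundary exactly when $t=0$.
By the Tietze theorem, $a^{-1}$ extends to a self-map of $I^{n+1}$ whose last coordinate vanishes on $\partial I^{n+1}$.
Thus $j_n$ is a retract of $i_{n+1}$, which gives the third claim.
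\end{proof}

\begin{definition}\label{def:we}
A \emph{cylinder} for $i\from A\to B$ in $\cI$ is a factorization
\[
B\sqcup_AB\xrightarrow{(e_0,e_1)}\Cyl\xrightarrow{\ \sigma\ }B
\]
of the fold map in which $(e_0,e_1)$ is a cofibration and $e_0$ is a trivial cofibration.
Given a cylinder for each $i$, write $h\sim h'$ if $hi=h'i$ and $(h,h')$ extends over $\Cyl$.
A map $f\from X\to Y$ is a \emph{weak equivalence} if for all $i\in\cI$, $u\from A\to X$, and $v\from B\to Y$ with $fu=vi$, there is $h\from B\to X$ with $hi=u$ and $fh\sim v$.
\end{definition}

\begin{lemma}\label{lem:lift}
If $p$ is a fibration and $ph\sim v$, there is $h'$ with $h'i=hi$ and $ph'=v$.
Consequently, a fibration is a weak equivalence if and only if it is a trivial fibration.
\end{lemma}
\begin{proof}
Lift the homotopy against $e_0$, starting from $h$, and restrict the lift along $e_1$.
The second claim follows, since $\sigma$ makes $\sim$ reflexive.
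\end{proof}

Call $f$ \emph{pure} if a map $u$ extends along a cofibration whenever $fu$ does.
Trivial fibrations and split monomorphisms are pure, and pure maps are closed under composition.
If $f$ is pure, $hi=h'i$, and $fh\sim fh'$, then $h\sim h'$.

The next proposition and its proof are due to Isaev \cite[\S4]{Isa}, who assumes smallness in place of (M2).
We include the argument because we will not have smallness.

\begin{proposition}\label{prop:criterion}
Suppose that:
\begin{itemize}
\item[(M1)] each map in $\cI$ is equipped with a cylinder;
\item[(M2)] for $\cK=\cI$ and $\cK=\cJ$, every map factors as a map in $\cell(\cK)$ followed by one in $\rlp(\cK)$;
\item[(M3)] if $f$ is a trivial cofibration or a trivial fibration and $gf$ is a weak equivalence, then so is $g$.
\end{itemize}
Then $\C$ has the Quillen model structure, with the cofibrations and weak equivalences defined above.
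\end{proposition}
\begin{proof}
By (M2) we have two weak factorization systems, and by Lemma~\ref{lem:basic} trivial cofibrations are cofibrations.
By (M2), (M3), and Lemma~\ref{lem:lift}, every weak equivalence is a trivial cofibration followed by a trivial fibration.
This has three consequences.
First, a cofibration that is a weak equivalence is a trivial cofibration, by the retract argument.
Second, if $f$ and $gf$ are weak equivalences, then so is $g$, by two uses of (M3).
Third, weak equivalences are pure. Hence if $g$ and $gf$ are weak equivalences, then so is $f$: in a lifting problem for $f$, we obtain $h$ with $hi=u$ and $gfh\sim gv$, and therefore $fh\sim v$.

Any retraction of a trivial cofibration is a weak equivalence by (M3). By the third consequence, so is the trivial cofibration itself.

It remains to show that weak equivalences compose, for which it suffices that $\sim$ be transitive.
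Form $\Cyl'$ from two copies of $\Cyl$ by gluing $e_1$ in the first to $e_0$ in the second.
The inclusion of the first copy is a trivial cofibration, so its retraction $(\id,e_1\sigma)$ is pure.
This retraction takes the pair of outer ends $B\sqcup_AB\to\Cyl'$ to $(e_0,e_1)$.
Hence that pair extends to a map $\Cyl\to\Cyl'$, which composes homotopies.
\end{proof}

\subsection*{The exponentiable case}

In this subsection only, products are formed in $\C$, and $\hat\times$ denotes the pushout product.

\begin{corollary}\label{cor:Q}
Suppose that (M2) holds, $\iota*$ is terminal, $I$ is exponentiable, every $\partial I^n$ is cofibrant, the canonical maps $X\sqcup X\to X\times\partial I$ are isomorphisms, $\cI\mathbin{\hat\times}\cI\subseteq\cof(\cI)$, and $\cI\mathbin{\hat\times}\cJ\subseteq\cof(\cJ)$.
Then $\C$ has the Quillen model structure.
\end{corollary}
\begin{proof}
Take $\Cyl=(B\times I)\sqcup_{A\times I}A$. The maps $(e_0,e_1)$ and $e_0$ are pushouts of $i\mathbin{\hat\times}i_1$ and $i\mathbin{\hat\times}j_0$, giving (M1).
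For (M3), let $f\from X\to Y$ and $g\from Y\to Z$, and consider a square $gu=vi$.
If $f$ is a trivial fibration, lift $u$ through $f$ and solve the resulting problem for $gf$.

If $f$ is a trivial cofibration with retraction $r$, we use path objects as in \cite{Isa}.
By adjunction and Lemma~\ref{lem:basic}, $\ev_0,\ev_1\from Y^I\to Y$ are trivial fibrations and $(\ev_0,\ev_1)$ is a fibration, and likewise for $Z$.
Lifting against $f$ gives $H\from Y\to Y^I$ with $\ev_0H=fr$ and $\ev_1H=\id$.
Extend $g^IHu$ to $V\from B\to Z^I$ with $\ev_1V=v$.
Choose $h$ extending $ru$ with $gfh\sim\ev_0V$, and extend $Hu$ to $U\from B\to Y^I$ with $\ev_0U=fh$.
As $\ev_0$ is pure, $g^IU\sim V$. Thus $\ev_1U$ extends $u$ and $g\,\ev_1U\sim v$.
\end{proof}

Every Q-structure satisfies these hypotheses, and the weak equivalences agree with those of \cite{EK}.
So the existence theorem of \cite[\S2]{EK} holds without faithfulness of $\iota$, without the axioms (S2)--(S4), and with exponentiability assumed only for $I$.

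\section{P-structures: cell complexes and factorizations}\label{sec:P}

We now state the main theorem and verify (M2) without assuming smallness.

Let $\Cpt$ be the full subcategory of $\Top$ on the compact subsets of Euclidean spaces, which we call \emph{compacta}.
From now on, products of compacta are formed in $\Cpt$.
Let $C\subset I$ be the middle-thirds Cantor set and $d\from I\to I$ the Cantor function.
Recall that $d$ is continuous, fixes $0$ and $1$, and is constant on the closure of each gap of $C$.
We write $d^n=d\times\dots\times d\from I^n\to I^n$.

Given a functor $\iota\from\Cpt\to\C$, let $|X|=\C(\iota*,X)$ be the set of \emph{points} of $X$.
A map $\iota K\to X$ induces a function $K\to|X|$, and the functions arising in this way are called \emph{plots}.

\begin{definition}\label{def:P}
A \emph{P-structure} is a bicomplete category $\C$ with a functor $\iota\from\Cpt\to\C$ such that:
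\begin{itemize}
\item[(P1)] $\iota$ is fully faithful, $\iota\varnothing$ is initial, and $\iota*$ is terminal;
\item[(P2)] a map $\iota K\to X$ is determined by the plot it induces;
\item[(P3)] if $X\to Y$ is a transfinite composite of pushouts of maps in $\cI$, or of maps in $\cJ$, then every point of $Y$ comes from $X$ or from one of the attached cubes;
\item[(P4)] a function $K\to|X|$ is a plot if every point of $K$ has a compact neighborhood on which it is a plot;
\item[(P5)] if $h\from I^n\to|X|$ is a function and $hd^n$ restricts to a plot on $C^n$, then $hd^n$ is a plot.
\end{itemize}
We say that $\C$ satisfies the \emph{pasting lemma} if a function $K\to|X|$ is a plot whenever it is a plot on each member of a finite closed cover of $K$.
\end{definition}

The first three axioms concern only underlying sets and fullness. The last two are instances of pasting.

\begin{lemma}\label{lem:pasting}
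The pasting lemma implies (P4) and (P5).
\end{lemma}
\begin{proof}
(P4) follows by compactness.
Let $C_-$ be the union of $C$ with the closed left halves of its gaps, and $C_+$ its union with the closed right halves. These are closed sets covering $I$.
Let $r_\pm\from C_\pm\to C$ fix $C$ and send each half-gap to its endpoint in $C$.
Then $r_\pm$ is locally constant off $C$ and $|r_\pm(x)-x|=\dist(x,C)$, so $r_\pm$ is continuous. Moreover $dr_\pm=d$ on $C_\pm$.
On each of the $2^n$ closed sets $C_\pm\times\dots\times C_\pm$, the function $hd^n$ is therefore the composite of a continuous map to $C^n$ with the plot $hd^n|_{C^n}$.
\end{proof}

In a P-structure we identify plots with maps $K\to X$.
A \emph{homotopy} of plots is a plot $K\times I\to X$.
Any homotopy can be reparametrized to be stationary near both ends, and such homotopies can be concatenated by (P4).
Thus homotopy, absolute or relative to a subset of $K$, is an equivalence relation.
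Let $\pi_0X$ be the set of homotopy classes of points.
For $n\ge1$, let $\pi_n(X,x)$ be the set of plots $I^n\to X$ with constant value $x$ on $\partial I^n$, modulo homotopy relative to $\partial I^n$.

\begin{theorem}\label{thm:main}
Let $(\C,\iota)$ be a P-structure.
\begin{enumerate}
\item[(1)] $\C$ has the Quillen model structure. Its cofibrations are the maps in $\cof(\cI)$, and every object is fibrant.
\item[(2)] $\C$ is connected to $\Top$ by a zigzag of two Quillen equivalences.
\item[(3)] A map is a weak equivalence if and only if it induces a bijection on $\pi_0$, and on $\pi_n$ for all $n\ge1$ and all base points.
\end{enumerate}
\end{theorem}

The proof is completed in Section~\ref{sec:model}. Until then, fix a P-structure $(\C,\iota)$.

\subsection*{Cell complexes}

Present a map in $\cell(\cI)$ or $\cell(\cJ)$ as $X=X_0\to X_1\to\dots\to X_\lambda=Y$, where $X_{\alpha+1}=X_\alpha\sqcup_{A_\alpha}B_\alpha$, and let $\chi_\alpha\from B_\alpha\to Y$ be the characteristic maps.
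We call $B_\alpha\setminus A_\alpha$ an \emph{open cell}.

\begin{lemma}\label{lem:cells}
Each $\chi_\alpha$ is injective on the open cell, and $|Y|$ is the disjoint union of the image of $|X|$ and the images of the open cells.
Every plot of $Y$ meets only finitely many open cells.
\end{lemma}
\begin{proof}
By (P1), a map $X_\alpha\to I$ restricts to a continuous function on $A_\alpha$.
By the Tietze theorem, this function extends to $B_\alpha$ with any prescribed value at a given point of the open cell, and every extension defines a map $X_{\alpha+1}\to I$.
So maps $Y\to I$ can be built cell by cell.

In particular, every continuous $B_\alpha\to I$ vanishing on $A_\alpha$ extends to a map $Y\to I$ vanishing on $X_\alpha$.
These maps separate the points of the $\alpha$th open cell from each other and from the image of $|X_\alpha|$.
This proves injectivity and disjointness. The sets cover $|Y|$ by (P3) and induction on $\lambda$.

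Suppose that a plot $p\from K\to Y$ meets infinitely many open cells.
Then there is a convergent sequence $(x_l)$ in $K$ such that the points $p(x_l)$ lie in distinct open cells.
Build $g\from Y\to I$ whose values at these points alternate between $0$ and $1$. Then $gp$ is discontinuous, contradicting (P1).
\end{proof}

In the next proof, we borrow from Garner's small object argument \cite{Gar} the idea of never solving the same lifting problem twice.

\begin{proposition}\label{prop:fact}
Condition (M2) holds.
\end{proposition}
\begin{proof}
Given $X\to Z$, construct a sequence of objects $X_\alpha$ over $Z$, starting with $X_0=X$ and taking colimits at limit ordinals.
A \emph{problem} at stage $\alpha$ is a commutative square formed by $k\from A\to B$ in $\cK$, $u\from A\to X_\alpha$, and $v\from B\to Z$.
Obtain $X_{\alpha+1}$ by attaching one cell for each problem that is not the image of a problem at an earlier stage.
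If nothing is attached at stage $\alpha$, then every problem there already has a solution, and $X\to X_\alpha\to Z$ is the required factorization.
So it suffices to bound the total number of cells.

By Lemma~\ref{lem:cells}, each attaching map $u$ meets finitely many open cells.
We can thus define the \emph{rank} of a cell recursively as the least natural number exceeding the ranks of the open cells met by its attaching map.
For each cell, choose a function $\tilde u$ representing $u$, from $A$ to the disjoint union of $|X|$ and the open cells of lower rank.
The triple $(k,\tilde u,v)$ determines the cell: if two cells have the same triple, then by (P2) one problem is the image of the other, so they are equal.

Choose an infinite cardinal $\mu$, at least the cardinalities of $|X|$ and $|Z|$, with $\mu^{2^{\aleph_0}}=\mu$.
Counting triples shows by induction that there are at most $\mu$ cells of each rank, and hence at most $\mu$ cells in all.
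\end{proof}

\section{Quillen model structure}\label{sec:model}

We first verify (M1) and (M3), and then compare the resulting model category with $\Top$.

\begin{lemma}\label{lem:cyl}
Each $i=i_n\from A\to B$ has a cylinder for which $\sim$ is homotopy of plots relative to $A$.
\end{lemma}
\begin{proof}
Let $\Cyl=\iota(B\times I)\sqcup_{\iota(A\times I)}\iota A$, so that maps out of $\Cyl$ are homotopies relative to $A$.
Let $b_0,b_1\from B\to B\sqcup_AB$ be the two inclusions.
Consider the function on $\partial(B\times I)$ sending $(x,t)$ to $b_0(x)$ for $t<1$ and to $b_1(x)$ for $t>0$. It is well defined, and it is a plot by (P4).
Comparing universal properties, $(e_0,e_1)$ is the pushout of $i_{n+1}$ along this plot.
Similarly, $e_0$ is the pushout of the inclusion $B\times\{0\}\cup A\times I\subset B\times I$ along the projection to $B$. This inclusion is isomorphic to $j_n$ in $\Cpt$.
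\end{proof}

When convenient, we identify $i_n$ with $S^{n-1}\subset D^n$.
The map $\kappa\from D^n\to D^n$ given by $\kappa(x)=2x/\max(1,2|x|)$ is homotopic to the identity relative to $S^{n-1}$.
Say that $f\from X\to Y$ is \emph{surjective on spheres} if every plot $S^{n-1}\to Y$ is homotopic to $fu'$ for some plot $u'$ of $X$.

\begin{lemma}\label{lem:transport}
If $f\from X\to Y$ is surjective on spheres and $gf$ is a weak equivalence, then so is $g\from Y\to Z$.
\end{lemma}
\begin{proof}
The condition for $i_0$ is clear, so let $n\ge1$.
Let $w$ be a plot on $D^n$ and $G$ a homotopy starting at $w|_{S^{n-1}}$, stationary near both ends. Define
\[
(w*G)(x)=\begin{cases}w(2x)&\text{if }|x|\le\frac12,\\ G(x/|x|,\,2|x|-1)&\text{if }|x|\ge\frac12.\end{cases}
\]
This agrees with $w\kappa$ on a neighborhood of the inner disc, so it is a plot by (P4).
The same argument with a parameter shows that $w\sim w'$ implies $w*G\sim w'*G$.
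If $\bar G$ is the reverse of $G$, then $(w*G)*\bar G\sim w$.
Indeed, both sides are composites of $w*G$ with self-maps of $D^n$ that equal $x\mapsto x/2$ on $S^{n-1}$, and we may join these self-maps by a linear homotopy.

Now let $u\from S^{n-1}\to Y$, and let $v\from D^n\to Z$ extend $gu$.
Choose a homotopy $G$ from $u$ to some $fu'$, stationary near both ends.
Since $v*gG$ extends $gfu'$, there is $h'$ extending $u'$ with $gfh'\sim v*gG$.
Then $h=fh'*\bar G$ extends $u$, and $gh\sim(v*gG)*g\bar G\sim v$.
\end{proof}

\begin{lemma}\label{lem:tfib}
Trivial fibrations are surjective on spheres.
\end{lemma}
\begin{proof}
Let $f\from X\to Y$ be a trivial fibration and $w\from S^n\to Y$ a plot.
For $n=0$, lift the two points and use (P4).
For $n\ge1$, let $c\from D^n\to S^n$ collapse the boundary.
Lifting against $i_0$ and then $i_n$ gives a lift $h$ of $wc$ that is constant on the boundary.
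Since $h\kappa$ is constant near the boundary, (P4) gives a plot $h'\from S^n\to X$ with $h'c=h\kappa$.
Then $fh'$ is the composite of $w$ with the self-map of $S^n$ induced by $\kappa$, so it is homotopic to $w$.
\end{proof}

\subsection*{Deforming a plot out of a cell}

Let $X\to Y$ be a pushout of $j_n$, with characteristic map $\chi\from I^n\times I\to Y$, and let $r\from Y\to X$ be the retraction induced by the projection to $I^n$.
By Lemma~\ref{lem:cells}, $|Y|=|X|\sqcup(I^n\times(0,1])$.
For $\theta\in I$, put
\[
\theta\cdot y=y\quad\text{for }y\in|X|,\qquad \theta\cdot\chi(s,t)=\chi(s,\theta t).
\]
Then $1\cdot y=y$ and $0\cdot y=r(y)$. So far this deformation is only a function on points.
The next lemma shows that, along a Cantor set, it can be reproduced by a single endomorphism of $Y$.

\begin{lemma}\label{lem:cantor}
Let $p\from I^m\to Y$ be a plot, let $E$ be a compactum homeomorphic to $C$, and let $k\from E\to I^m$ and $\theta\from E\to I$ be continuous.
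Then $x\mapsto\theta(x)\cdot p(k(x))$ is a plot.
\end{lemma}
\begin{proof}
The functions $t,ts_1,\dots,ts_n$ on $I^n\times I$ extend by zero on $X$ to maps $Y\to I$, whose composites with $p$ are continuous by (P1).
Let $\tau\from I^m\to I$ be the first of these composites, and put $Z=\tau^{-1}(0)$ and $U=I^m\setminus Z$.
Then $p(Z)\subseteq|X|$, and $p|_U=\chi q$ for a continuous map $q=(s,\tau)\from U\to I^n\times(0,1]$.
If $Z$ is empty, our function is the composite of $\chi$ with a continuous map, so assume that $Z$ is nonempty.

We will construct a continuous $k'\from E\to I^m$ and a map $\Phi\from Y\to Y$ such that our function equals $\Phi pk'$.

\emph{Step 1: a partition.}
The open set $V=k^{-1}(U)$ is a countable disjoint union of compact open sets.
Subdividing these, we obtain a finite or infinite partition of $V$ into nonempty compact open sets $E_1,E_2,\dots$ with $\diam k(E_l)\to0$ and $\diam qk(E_l)\to0$.
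(If the partition is finite, statements about $l\to\infty$ are vacuous.)
Put
\[
\varepsilon_l=\max\Big\{\tfrac1l,\ \diam k(E_l),\ \diam qk(E_l),\ \max_{x\in E_l}\tau k(x),\ \max_{x\in E_l}\dist(k(x),Z)\Big\}.
\]
For $\delta>0$, the sets $\{\tau k\ge\delta\}$ and $\{\dist(k,Z)\ge\delta\}$ are compact subsets of $V$, so they meet only finitely many $E_l$. Hence $\varepsilon_l\to0$.

\emph{Step 2: disjoint Cantor sets.}
Choose $a_l\in k(E_l)$ and a point $z_l\in Z$ nearest to $a_l$, so that the half-open segment $[a_l,z_l)$ lies in $U$.
We recursively choose Cantor sets $F_l\subset[a_l,z_l)$ such that:
\begin{itemize}
\item $q$ is injective on $F_l$;
\item $q(F_l)$ lies within $1/l$ of $q(a_l)$;
\item $q(F_l)$ is disjoint from $Q_l=q(F_1)\cup\dots\cup q(F_{l-1})$.
\end{itemize}
Since $\tau$ tends to $0$ along $[a_l,z_l)$, the map $q$ is nonconstant there.
So there is a closed initial subsegment $J$ on which $q$ is nonconstant and stays within $1/l$ of $q(a_l)$.
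The set $Q_l$ is compact and totally disconnected, so it does not contain $q(J)$.
Take a component of $J\setminus q^{-1}(Q_l)$. It either equals $J$ or has an endpoint in $q^{-1}(Q_l)$, and in both cases $q$ is nonconstant on it.
This gives a closed subsegment of $J$ on which $q$ is nonconstant and avoids $Q_l$.

Any segment on which $q$ is nonconstant contains two arbitrarily short segments on which $q$ is nonconstant and whose images are disjoint: take neighborhoods of frontier points of two different fibers.
Iterating this, with lengths tending to zero, produces $F_l$.

\emph{Step 3: the map $k'$.}
Let $k'=k$ on $E\setminus V$, and let $k'$ map the Cantor set $E_l$ homeomorphically onto $F_l$.
Then $k'$ is continuous on $V$, and $|k'-k|\le2\varepsilon_l$ on $E_l$.
A sequence converging to a point outside $V$ has only finitely many terms in each $E_l$, so $k'$ is continuous on $E$.

\emph{Step 4: the map $\Phi$.}
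The compact sets $q(F_l)$ are pairwise disjoint, and $q(F_l)\subset I^n\times(0,2\varepsilon_l]$.
Hence
\[
Q=(I^n\times\{0\})\cup\bigcup_lq(F_l)
\]
is closed, and each $q(F_l)$ is open in $Q$.
Define $\phi\from Q\to I^n\times I$ to be the identity on $I^n\times\{0\}$, and set
\[
\phi(qk'(x))=\big(sk(x),\ \theta(x)\,\tau k(x)\big)\qquad\text{for }x\in V.
\]
Since $qk'\from E_l\to q(F_l)$ is a homeomorphism, $\phi$ is well defined and continuous on $q(F_l)$.
It moves each point of $q(F_l)$ by at most $3\varepsilon_l$, so it is continuous on $Q$.
Extend $\phi$ to a self-map of $I^n\times I$ by the Tietze theorem.
As $\phi$ fixes $I^n\times\{0\}$ pointwise, the pushout gives a map $\Phi\from Y\to Y$ under $X$ with $\Phi\chi=\chi\phi$.

For $x\in V$ we have $\Phi pk'(x)=\chi\phi qk'(x)=\theta(x)\cdot p(k(x))$. For $x\notin V$, both sides equal $p(k(x))$.
\end{proof}

\begin{proposition}\label{prop:tcof}
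Trivial cofibrations are surjective on spheres.
\end{proposition}
\begin{proof}
First let $X\to Y$ be a single pushout as above.
For a plot $p\from I^m\to Y$, put $H_p(x,\theta)=\theta\cdot p(x)$.
By Lemma~\ref{lem:cantor} with $E=C^{m+1}$, and by (P5), the function $H_pd^{m+1}$ is a plot.

Let $w\from\partial I^m\to Y$ be a plot. Since $d^m$ preserves each face of $I^m$, we can define
\[
G\from\partial I^m\times I\to|Y|,\qquad G(x,\theta)=d(\theta)\cdot w(d^m(x)).
\]
Given $x\in\partial I^m$, choose a closed disc neighborhood of $d^m(x)$ in $\partial I^m$ and a retraction $g$ of $I^m$ onto it.
Near $\{x\}\times I$, the function $G$ agrees with $H_{wg}d^{m+1}$. So $G$ is a plot by (P4).
It is a homotopy between $wd^m$ and the image of the plot $rwd^m$ of $X$.
The linear homotopy from $d^m$ to the identity preserves $\partial I^m$, so $wd^m$ is homotopic to $w$. This settles the case of one cell.

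Now let $X\to Y$ be in $\cell(\cJ)$, and let $w$ be a plot of $Y$ defined on a sphere.
Each $X_\alpha\to Y$ has a retraction. By (P2), a plot of $Y$ with values in $|X_\alpha|$ is therefore a plot of $X_\alpha$.
If $w$ meets no open cell, it is a plot of $X$.
Otherwise, by Lemma~\ref{lem:cells}, there is a last open cell that it meets, say the $\alpha$th.
Then $w$ is a plot of $X_{\alpha+1}$, and so is homotopic to a plot of $X_\alpha$.
Repeating this gives a decreasing sequence of ordinals, so after finitely many steps we reach a plot of $X$.
Finally, surjectivity on spheres passes to retracts.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(1)]
Apply Proposition~\ref{prop:criterion}.
Condition (M1) is Lemma~\ref{lem:cyl}, and (M2) is Proposition~\ref{prop:fact}.
Condition (M3) follows from Lemmas~\ref{lem:transport} and~\ref{lem:tfib} and Proposition~\ref{prop:tcof}.
\end{proof}

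\subsection*{Comparison with topological spaces}

We compare $\C$ and $\Top$ through a variant of Spanier's quasitopological spaces \cite{Spa}.
An object of $\Plt$ is a set together with a collection of functions from compacta to it, called plots. The collection must contain the empty function and the constant functions, be closed under precomposition with continuous maps, and satisfy (P4) and (P5).
Morphisms are the functions preserving plots.
Limits and colimits are formed on underlying sets, with the largest and the smallest compatible collection of plots, respectively.
Taking the plots of a compactum to be the continuous maps makes $\Plt$ a P-structure.

Let $R\from\C\to\Plt$ send $X$ to the set $|X|$ with its plots.
By (P2), it has a left adjoint $L$, sending $A$ to the colimit of the objects $\iota K$ over all plots $K\to A$. We have $L\iota\cong\iota$.
By Lemma~\ref{lem:pasting}, $\Top$ is a P-structure, and we write $L_0\dashv R_0$ for the corresponding adjunction.
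Its model structure is Quillen's, by uniqueness.

Let $\varnothing\to A$ be in $\cell(\cI)$ in $\Plt$.
Then $LA$ and $T=L_0A$ are cell complexes with the same cells as $A$.
By Lemma~\ref{lem:cells}, the units identify the points of $A$, $LA$, and $T$.
The next lemma is analogous to the smoothing of maps into cell complexes in diffeology (cf.~\cite{HS}).

\begin{lemma}\label{lem:approx}
There is a weak equivalence $\rho\from A\to A$ such that $\rho c$ is a plot of $A$ for every continuous map $c\from K\to T$ from a compactum.
\end{lemma}
\begin{proof}
Choose a path object for $A$, so that $(p_0,p_1)\from P\to A\times A$ is a fibration and $p_0,p_1$ are trivial fibrations.
Write $A_\alpha$ and $T_\alpha$ for the stages of $A$ and $T$.
We construct compatible maps $h_\alpha\from A_\alpha\to P$ such that $p_1h_\alpha$ is the inclusion and $\rho_\alpha=p_0h_\alpha$ takes continuous maps $K\to T_\alpha$ to plots.
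At a limit stage we take the colimit; this works because a compact subset of $T_\alpha$ lies in an earlier stage, which is a subspace.

At a successor stage, let $f\from S^{n-1}\to A_\alpha$ be the attaching map and $\chi\from D^n\to A$ the characteristic map.
Extend $h_\alpha f$ to $\Gamma'\from D^n\to P$ with $p_1\Gamma'=\chi$.
Since $(p_0\Gamma',\chi)\sim(p_0\Gamma'\kappa,\chi)$, Lemma~\ref{lem:lift} gives an extension $\Gamma$ of $h_\alpha f$ with $p_0\Gamma=p_0\Gamma'\kappa$ and $p_1\Gamma=\chi$.
Use $\Gamma$ to define $h_{\alpha+1}$.
On the new open cell, $\rho_{\alpha+1}=p_0\Gamma\chi^{-1}$.
On the open set $T_{\alpha+1}\setminus\chi(\{|x|\le\frac12\})$, the function $\rho_{\alpha+1}$ is the radial retraction onto $T_\alpha$ followed by $\rho_\alpha$.
These two open sets cover $T_{\alpha+1}$, so (P4) completes the induction.

We obtain a section $h\from A\to P$ of $p_1$, and $\rho=p_0h$ is the required weak equivalence.
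\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(2)]
We show that $L\dashv R$ is a Quillen equivalence. Applied also to $\Top$, this gives the zigzag $\C\leftarrow\Plt\to\Top$.

Fibrations and weak equivalences are defined by plots, so $R$ preserves and reflects them.
It therefore suffices to show that the unit $\eta\from A\to RLA$ is a weak equivalence for cofibrant $A$.
Passing to retracts, we may assume that $A$ is a cell complex.

By adjunction and (P1), the continuous functions $T\to I$, the maps $A\to I$, and the maps $LA\to I$ are the same functions on points.
So a plot of $LA$ has a continuous composite with every continuous $T\to I$.
The space $T$ is completely regular, since Urysohn functions extend cell by cell.
Hence every plot of $LA$ is continuous as a map to $T$.

The function $\rho$ of Lemma~\ref{lem:approx} thus defines a map $\rho'\from RLA\to A$ with $\rho'\eta=\rho$.
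Since $\eta$ is natural and bijective, $\eta\rho'=RL\rho$.
The left Quillen functor $L$ preserves weak equivalences between cofibrant objects, so $RL\rho$ is a weak equivalence.
By the 2-out-of-6 property, so is $\eta$.
\end{proof}

\begin{corollary}\label{cor:adj}
Let $(\C,\iota)$ and $(\C',\iota')$ be P-structures. Every left adjoint $F\from\C\to\C'$ with $F\iota\cong\iota'$ is a Quillen equivalence.
\end{corollary}
\begin{proof}
The functor $F$ preserves $\cI$ and $\cJ$, so it is left Quillen, and $FL\cong L'$. Quillen equivalences satisfy the 2-out-of-3 property.
\end{proof}

\subsection*{Homotopy groups in a P-structure}

\begin{proof}[Proof of Theorem~\ref{thm:main}(3)]
A weak equivalence is surjective on every $\pi_n$ by definition, and injective because it is pure.
Conversely, suppose that $f\from X\to Y$ induces bijections.
Choose cell complexes $A,A'$ in $\Plt$ with trivial fibrations to $RX,RY$, and a map $g\from A\to A'$ over $Rf$. Then $g$ induces bijections.
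The units $A\to R_0L_0A$ and $A'\to R_0L_0A'$ are bijective weak equivalences, so $L_0g$ is a weak homotopy equivalence of topological spaces.
Hence $R_0L_0g$, $g$, $Rf$, and $f$ are weak equivalences, in turn.
\end{proof}

\section{Example: topological categories}\label{sec:top}

By a \emph{topological category} we mean a concrete category over sets in which all initial structures exist, and in which a set with at most one element carries exactly one structure.
Such a category is bicomplete, with limits and colimits formed on underlying sets \cite[\S21]{AHS}.
We say that it \emph{contains the compacta} if it is equipped with a fully faithful functor from $\Cpt$ preserving underlying sets.

\begin{theorem}\label{thm:topcat}
Every topological category that contains the compacta and satisfies the pasting lemma is a P-structure.
In particular, it has the Quillen model structure and is Quillen equivalent to $\Top$.
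\end{theorem}
\begin{proof}
The set $|X|$ is the underlying set of $X$, so (P1)--(P3) hold. Apply Lemma~\ref{lem:pasting} and Theorem~\ref{thm:main}.
\end{proof}

A \emph{convergence space} is a set with a convergence relation between proper filters and points, such that the principal filter at $x$ converges to $x$ and convergence passes to finer filters.
It is a \emph{limit space} if the filters converging to each point are closed under finite intersections.
Pretopological and pseudotopological spaces form full subcategories of limit spaces; see \cite[\S2]{Rie}.

\begin{corollary}
The categories of pretopological, pseudotopological, limit, convergence, uniform, and proximity spaces are P-structures.
\end{corollary}
\begin{proof}
All six are topological categories containing the compacta.
The plots of a uniform or proximity space are the continuous maps to its underlying topological space, so the pasting lemma holds.
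It also holds for limit spaces, and hence for their full subcategories. Indeed, given a finite closed cover, the neighborhood filter of a point is the intersection of its traces on the members containing that point.

For convergence spaces the pasting lemma fails, but (P4) is clear, and we check (P5) directly.
Given $x\in I^n$, choose $x'\in C^n$ with each $x'_l$ a point of $C$ nearest to $x_l$. Then $d^n(x)=d^n(x')$.
For every neighborhood $N'$ of $x'$ in $C^n$, there is a neighborhood $N$ of $x$ in $I^n$ with $d^n(N)\subseteq d^n(N')$.
This is checked coordinatewise: if $x_l\notin C$, then $d$ is constant near $x_l$; if $x_l\in C$, then points near $x_l$ have their nearest points in $C$ near $x_l$.
So the image under $hd^n$ of the neighborhood filter of $x$ is finer than the image of the neighborhood filter of $x'$ in $C^n$. The latter converges to $hd^n(x')=hd^n(x)$.
\end{proof}

By Corollary~\ref{cor:adj}, the topological modification of pretopological, limit, or convergence spaces is a left Quillen equivalence to $\Top$.
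Likewise, the underlying topology functor on uniform spaces is a right Quillen equivalence.

We next pass to subcategories. The second part below follows the pattern of \cite{Har}.

\begin{proposition}\label{prop:sub}
Let $\C'$ be a full replete subcategory of a P-structure $\C$.
\begin{enumerate}
\item[(1)] Suppose that colimit cocones in $\C$ are jointly surjective on points, and that $\C'$ contains the compacta. If $\C'$ is coreflective, or is reflective with units surjective on points, then $\C'$ is a P-structure whose colimit cocones are jointly surjective on points.
\item[(2)] If $\C'$ is coreflective and contains $\Box$, then it has the Quillen model structure, with the weak equivalences of $\C$, and its inclusion is a Quillen equivalence.
\end{enumerate}
\end{proposition}
\begin{proof}
In all cases $\C'$ is bicomplete.
In (1), a colimit in $\C'$ is the colimit in $\C$ or its reflection. This gives the surjectivity and hence (P3), and the other axioms are inherited.
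In (2), $\C'$ is closed under colimits, so it contains the cylinders and factorizations constructed above and inherits (M1)--(M3).
The counit of the coreflection is bijective on maps from objects of $\Box$, and so is a trivial fibration. Hence the inclusion is a Quillen equivalence.
\end{proof}

Part (1) applies to every full subcategory of $\Top$ that contains $I$ and is closed under products and subspaces, such as the $T_0$, Hausdorff, or Tychonoff spaces. It also applies to separated uniform spaces.
Used twice, it covers compactly generated Hausdorff and compactly generated weakly Hausdorff spaces.
Part (2) covers $\Delta$-generated spaces.

\section{Example: locales}\label{sec:loc}

The two remaining examples of \cite{EK} are sober spaces and locales. Colimits in these categories can create points, so (P3) needs an argument.
Let $\Omega$ send a space to its locale of open sets. It is left adjoint to the space of points, and is fully faithful on sober spaces.

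\begin{proposition}
The categories of locales and of sober spaces are P-structures.
\end{proposition}
\begin{proof}
Maps from $\Omega K$ to a locale correspond to continuous maps from $K$ to its space of points. This gives (P1), (P2), and the pasting lemma.

Let $X\to Y$ be a relative cell complex of locales.
An open of $Y$ is a compatible family consisting of an open $a$ of $X$ and open sets $U_\alpha\subseteq B_\alpha$.
By transfinite induction, each $a$ has exactly one extension in which every $U_\alpha$ contains $B_\alpha\setminus A_\alpha$, and this is its largest extension.
Let $w$ be the largest extension of $0$.
Then $X$ is the closed complement of $w$, and the opens below $w$ are exactly the families with $a=0$.
Hence the open sublocale $w$ maps isomorphically onto the complement of the base point in $Y\sqcup_X*$.

The locale $Y\sqcup_X*$ is a cell complex on a point.
Topological cell complexes on a point are Hausdorff, hence sober, and $\Omega$ preserves colimits. By induction, $Y\sqcup_X*\cong\Omega T$ for a topological cell complex $T$ with the same cells.
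A point of $Y$ lies in $X$ or in $w$. In the second case it is a point of $T$ other than the base point, so it lies in an open cell.
This proves (P3) for locales.
It follows for sober spaces, on which $\Omega$ preserves both colimits and points.
\end{proof}

\section{Counterexamples}\label{sec:non}

We finish by showing that neither (P3) nor (P5) can be removed from Theorem~\ref{thm:main}.

The category of compact Hausdorff spaces is bicomplete and satisfies (P1), (P2), and the pasting lemma.
It also satisfies the axioms (Q1)--(Q4), (Q7), and (Q8) of \cite{EK}, since the products and finite colimits that occur in them are the same as in $\Top$.

\begin{proposition}\label{prop:chaus}
The category of compact Hausdorff spaces has no Quillen model structure.
\end{proposition}
\begin{proof}
Suppose that it has one, and factor $*\to S^1$ as an acyclic cofibration $*\to E$ followed by a fibration $p$.
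Then $E\to*$ is a trivial fibration, so $E$ is path connected.
The dyadic solenoid $q\from\Sigma\to S^1$ is a fiber bundle with Cantor fibers, and hence a fibration with unique path lifting.
So there is $g\from E\to\Sigma$ with $qg=p$.
Path lifting for $p$ and uniqueness of lifts for $q$ show that the compact set $g(E)$ is an entire path component of $\Sigma$.
But the path components of $\Sigma$ are dense proper subsets.
\end{proof}

\begin{proposition}\label{prop:open}
There is a topological category that contains the compacta and satisfies (P1)--(P4), but has no Quillen model structure.
\end{proposition}
\begin{proof}
For a function $\gamma$ on $I$, let $\gamma^y$ be obtained by changing its value at $0$ to $y$.
Define $\C$ in the same way as $\Plt$, but replace (P5) by the following condition:
\begin{itemize}
\item[$(*)$] if $\gamma$ is a plot on $I$, $c$ is the constant path at $\gamma(0)$, and $c^y$ is a plot, then $\gamma^y$ is a plot.
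\end{itemize}
Initial structures exist: declare a function to be a plot if all the given composites are plots.
Compacta satisfy $(*)$ because they are Hausdorff. Thus $\C$ is a topological category containing the compacta and satisfying (P1)--(P4).

Let $X=\{0,y\}$, with plots the functions for which the preimage of $y$ is closed.
Let $Y=I\sqcup\{y\}$, and let $t\from Y\to I$ extend the identity by $t(y)=0$.
Call $F\from K\to Y$ a plot if $tF$ is continuous, $F^{-1}(y)$ is closed, and near each point of $F^{-1}(y)$ we can write
\begin{equation}\label{eq:chart}
F=\gamma^yg,\qquad\text{with $g$ and $\gamma$ continuous, $I$-valued, and $\gamma(0)=0$.}
\end{equation}
In both $X$ and $Y$, the only nontrivial instance of $(*)$ changes the value $0$ to the point $y$. A plot starting at $0$ avoids $y$ for a short time, so $(*)$ holds. The other conditions are clear, so $X$ and $Y$ are objects of $\C$.

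The inclusions of $X$ and $I$ in $Y$ are morphisms. For the first, take $\gamma=0$ in \eqref{eq:chart} and let $g$ be the distance to $F^{-1}(y)$.
By $(*)$ and (P4), a function out of $Y$ is a morphism if its restrictions to $X$ and $I$ are.
Hence $X\to Y$ is a pushout of $j_0$.
If the Quillen model structure existed, the retraction $r\from Y\to X$ collapsing $I$ would be a weak equivalence with fibrant domain. It would then be a split monomorphism followed by a trivial fibration, and so would be pure.

Let $\ell\from S^1\to Y$ equal $y$ on a nondegenerate closed arc with endpoints $w_0,w_1$.
On the complementary arc, let $\ell$ be a continuous $I$-valued function that vanishes near $w_0$, and that is positive near $w_1$ and tends to $0$ there.
Then $\ell$ is a plot. The plot $r\ell$ extends over $D^2$, by sending the interior to $0$.
It remains to show that $\ell$ has no extension $F\from D^2\to Y$.

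Suppose that it has one. Let $M=F^{-1}(y)$, with frontier $\partial M$ in $D^2$.
Let $M_0$ be the set of points of $\partial M$ near which $tF$ vanishes identically, and put $M_1=\partial M\setminus M_0$.
In a chart \eqref{eq:chart}, $M$ is the zero set of $g$. So $g$ maps every small connected neighborhood of a point of $\partial M$ onto a nondegenerate interval containing $0$.
Such a point therefore lies in $M_0$ if and only if $\gamma$ vanishes near $0$.
It follows that $M_0$ and $M_1$ are both closed.
Clearly $w_1\in M_1$.
Also $w_0\in M_0$, because a chart at $w_0$ maps a short adjacent arc of $S^1\setminus M$ onto an interval with endpoint $0$ on which $\gamma$ vanishes.

Choose a continuous $\lambda\from D^2\to I$ equal to $0$ on $M_0$ and to $1$ on $M_1$.
The function equal to $e^{i\pi\lambda}$ on $M$ and to $e^{-i\pi\lambda}$ on the closure of $D^2\setminus M$ is a continuous map $D^2\to S^1$.
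On the boundary circle it runs from $1$ to $-1$ in the upper half-circle and returns in the lower one. So it has degree $\pm1$ there, which is impossible.
\end{proof}

For topological categories containing the compacta, pasting over finite closed covers is thus sufficient, and pasting over open covers is not.
We have not determined whether pasting of polyhedra along subpolyhedra alone would suffice.

\end{document}
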